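\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\fr}{{\rm fr}}
\newcommand{\cs}{{\rm cs}}

\begin{document}
\begin{center}
{\Large\bf Quark back-reaction on the instanton liquid to all orders\\
and the onset of colour superconductivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
The response of the instanton liquid to dense two-flavour quark matter is
summed to all orders within the mean field approximation, with exact zero modes
and an arbitrary distribution of instanton sizes. The superconducting solution
exists and is unique at every chemical potential. For any prescribed hadronic
pressure the response lowers the critical chemical potential $\mu_c$, which
lies between the values obtained at fixed quark coupling and at fixed instanton
distribution. This is opposite to the shift found in the tadpole approximation.
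In the chirally broken phase the screening of instantons cancels the leading
$\mu$-dependence of the zero modes, and the response changes the pressure only
at order $\mu^8$. In the dilute limit both phases are solved and $\mu_c$ is
found in closed form. If the paired quarks form a stable fluid, the quark
density of the superconductor at its onset exceeds $0.56~{\rm fm}^{-3}$ for the
standard vacuum parameters, and $0.86~{\rm fm}^{-3}$ if the fluid is also
causal.
\end{abstract}
\vspace{0.5cm}

\noindent
The phase diagram of quantum chromodynamics (QCD) is known very unevenly. Close
to the temperature axis, lattice simulations and heavy ion experiments have
produced a quantitative picture of how hadrons give way to quark-gluon plasma.
Along the axis of the quark chemical potential $\mu$ the complex fermion
determinant prevents direct simulation. Observations of compact stars constrain
the equation of state there, but do not reveal which phase produces it.

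Models that tie dense matter to the measured properties of the vacuum therefore
keep their value. The instanton liquid (IL) \cite{dp} is one of them. The
vertex which breaks chiral symmetry in this model also binds quarks into colour
anti-triplet pairs, and at a critical value $\mu_c$ the diquark condensate
replaces the chiral one. In the first calculations the strength of the vertex
was held fixed \cite{fixed}. Carter and Diakonov \cite{cd} and Rapp, Sch\"afer,
Shuryak and Velkovsky \cite{rssv} used the exact zero modes at finite $\mu$ and
fixed the density and size of the pseudoparticles (PPs) instead. The value
obtained in Ref.~\cite{cd} is $\mu_c\simeq340$ MeV.

Neither assumption describes a liquid in equilibrium with the quarks. Variable
densities of instantons and molecules were studied numerically in the cocktail
model \cite{rssv,rapp}, and screening by a Fermi sea was included in the IL
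variational principle in Refs.~\cite{later}. The influence of the quark
back-reaction on $\mu_c$ was addressed by Molodtsov and Zinovjev \cite{mz}.
Keeping the tadpole diagrams of a small deformation of the IL, they concluded
that $\mu_c$ grows considerably (from about $400$ to about $700$ MeV in
Ref.~\cite{lat}) and that the superconductor then appears well above nuclear
density.

The present paper treats this problem without expanding in the deformation and
without assuming a common PP size. The whole back-reaction reduces to
minimizing a convex function of one variable, Eq.~(\ref{min}). This fixes the
sign of the shift of $\mu_c$ against any prescribed hadronic pressure, and the
sign is negative, Eqs.~(\ref{bracket}) and (\ref{shift}). We then calculate the
hadronic side within the model, at small $\mu$ in Eq.~(\ref{blaze}) and in the
dilute limit in Eqs.~(\ref{dilute}) and (\ref{yc}). The conclusion about the
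onset density survives for a different reason, and we obtain it as the
inequality (\ref{dens}), which does not involve $\mu_c$. Throughout we consider
two massless flavours at zero temperature and compare the two pure homogeneous
phases, as in Ref.~\cite{mz}. The words ``all orders'' refer to the response of
the liquid. The quarks are treated in the Hartree--Fock--Gorkov approximation.

\medskip
Let us start from the generating functional with the PP repulsion averaged over
positions and orientations \cite{dp,cd},
\begin{equation}
\label{Z}
{\cal Z}=\sum_{N_+,N_-}\frac{1}{N_+!N_-!}\int\prod_i d\rho_i\,D(\rho_i)\,
\exp\Big\{-\frac{g}{2V_4}\Big(\sum_i\rho_i^2\Big)^2\Big\}
\Big\langle\prod_iY_\pm(\rho_i)\Big\rangle_\psi ,
\end{equation}
$$
D(\rho)=C\Lambda^b\rho^{b+1}e^{-2\mu^2\rho^2},\qquad b=\frac{11N_c-4}{3}.
$$
Here $V_4$ is the 4-volume and the brackets denote the Grassmann integral with
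the free quark action. The four-quark vertex $Y_\pm(\rho)$ of an
(anti-)instanton is integrated over its position and orientation. A factor
$\rho^6$ has been moved from the vertex to the usual weight $\rho^{b-5}$. The
repulsion strength is $g=\beta\xi^2$ in the notation of Ref.~\cite{mz}. The
action $\beta$ in $g$ and $C$ is kept constant, so that $\Lambda$ enters only
through $\Lambda^b$. The Gaussian in $D$ is the one-loop screening factor
$\exp(-N_f\mu^2\rho^2)$ \cite{abr,sch}. We shall see that it is needed, although
none of the inequalities below depends on its presence.

The vertices are built from the zero mode \cite{abr,sch}
\begin{equation}
\label{mode}
\psi_\mu\propto e^{\mu t}\,\Pi^{1/2}\,\hat\partial\,\frac{\Phi_\mu}{\Pi}\,\chi,
\qquad \Pi=1+\frac{\rho^2}{x^2},
\end{equation}
$$
\Phi_\mu=\frac{e^{-\mu t}}{x^2}\Big(\cos\mu r+\frac tr\sin\mu r\Big)
=\frac1{x^2}-\int_0^\mu dq\,e^{-qt}\,\frac{\sin qr}{r},
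$$
where $t=x_4$, $r=|{\bf x}|$ and $\chi$ is the constant spin-colour spinor. We
write its Fourier transform as the 4-vector
$(\varphi_4,\varphi\,{\bf p}/k)$, $k=|{\bf p}|$. On the two helicity states the
form factor of a quark leg has the eigenvalues
$$
F_\pm(p)=[\,p_4+i(\mu\pm k)\,]\,(\varphi_4\mp i\varphi),
$$
normalized to unity at $\rho\to0$. The explicit expressions \cite{cd,mz} are
combinations of modified Bessel functions of
$z_\pm=\frac{\rho}{2}\sqrt{p_4^2+(k\pm\mu)^2}$. They fall as $|p|^{-3}$ at large
momenta, and
\begin{equation}
\label{small}
F_\pm=1+O(q^2\rho^2\ln q\rho)\qquad{\rm for}\quad |p|,\mu\le q\ll1/\rho .
\end{equation}
At $\mu=0$ both reduce to the usual real form factor $F(|p|\rho)$. The vector
function in Eq.~(\ref{mode}) is real in coordinate space, so the reflection
$p_4\to-p_4$ sends $\varphi_4$ to $-\varphi_4^*$ and $\varphi$ to $\varphi^*$.
The legs $p$ and $-p$ of a Cooper pair therefore combine into $|F_\pm|^2$. The
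two legs of a mass insertion combine into $F_+F_-$.

Now we sort the PPs into narrow bins in $\rho$ and apply to each bin the
identity
$$
\frac{(DY)^N}{N!}=\oint\frac{dG}{2\pi iG}\Big(\frac DG\Big)^Ne^{GY}.
$$
This introduces a quark coupling $G(\rho)$ for every size. The mean field
factorization acts on each vertex separately, so the gap equations of
Refs.~\cite{cd,rssv} carry over with one amplitude $m(\rho)>0$ per size. With
$\int_p=\int d^4p/(2\pi)^4$, the quark loops of the chirally broken and
superconducting phases are
\begin{eqnarray}
\ell_\chi[m]&=&\int_p\ln\Big(1+\frac{M^2(p)}{(p+i\mu)^2}\Big),
\qquad M(p)=\int d\rho\,m\,F_+F_-,\label{loops}\\
\ell_\cs[m]&=&\frac12\sum_\pm\int_p
\ln\Big(1+\frac{\Delta_\pm^2(p)}{p_4^2+(k\pm\mu)^2}\Big),
\qquad\Delta_\pm(p)=\int d\rho\,m\,|F_\pm|^2 .\nonumber
\end{eqnarray}
At given couplings the quark pressure is the stationary value of
$$
P_{\rm free}+4N_a\Big\{\ell[m]-\int d\rho\,\frac{m^2}{\zeta G}\Big\},
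\qquad P_{\rm free}=\frac{N_c\mu^4}{6\pi^2}.
$$
Here $N_a$ is the number of colours taking part in the condensate and $\zeta$
is the relative strength of the channel,
$$
(N_a,\zeta)=(N_c,1)\quad{\rm for}\ \chi,\qquad
(N_a,\zeta)=\Big(2,\frac1{N_c-1}\Big)\quad{\rm for}\ \cs
$$
(see Eqs.~(20) and (21) of the first paper in Ref.~\cite{cd}).

Let $\nu(\rho)$ be the PP distribution, with $n=\int d\rho\,\nu$ and
$X=\int d\rho\,\nu\rho^2$. The remaining factors of Eq.~(\ref{Z}) add
$\int d\rho\,\nu\ln(D/G)-gX^2/2$ to the pressure. The saddle point in $G$ gives
$\nu=4N_am^2/(\zeta G)$, and eliminating $G$ we arrive at
\begin{equation}
\label{P}
{\cal P}[\nu,m]=P_{\rm free}+4N_a\ell[m]
+\int d\rho\,\nu\Big(\ln\frac{\zeta D\nu}{4N_am^2}-1\Big)-\frac g2X^2 .
\end{equation}
Its stationary points satisfy
\begin{equation}
\label{eqs}
m=\frac{\zeta G}{2}\,\frac{\delta\ell}{\delta m},\qquad
\nu=\frac{4N_am^2}{\zeta G},\qquad
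G=D\,e^{-\sigma\rho^2},\qquad\sigma=gX .
\end{equation}
Thus the liquid communicates with the quarks through the single number
$\sigma$, however strongly it is deformed. We mark by the subscript $0$ the
chirally broken solution at $\mu=0$. It already includes the vacuum quarks, and
it is this solution that has to be matched to the phenomenological values
$n_0\simeq1~{\rm fm}^{-4}$ and $\bar\rho\simeq1/3$ fm.

\medskip
Consider the superconductor at any $\mu$, or the chirally broken phase at
$\mu=0$. In these cases $\ell$ is a momentum integral of terms
$\ln[1+(\int d\rho\,m\,a)^2]$ with weights $a(p,\rho)$ that are positive almost
everywhere. This has two consequences.

(i) The loop $\ell$ is convex in $\ln m$. Indeed, $\ln\int d\rho\,a\,e^{\ln m}$
is convex, and $\ln(1+e^{2x})$ is convex and increasing.

(ii) The loop $\ell$ is strictly concave in $m^2$. Indeed,
$\int d\rho\,d\rho'\,aa'\sqrt{m^2m'^2}$ is concave and is linear only along
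rays, on which the outer logarithm is strictly concave.

By (i), the gap equation in a given liquid is the condition for a minimum over
$m$, so the pressure in that liquid is
$$
P[\nu]=\inf_m{\cal P}[\nu,m].
$$
Next, for $\sigma>0$ and $G=De^{-\sigma\rho^2}$ we define
\begin{equation}
\label{Q}
Q(\sigma)=\max_{\nu\ge0}\Big\{4N_a\,
\ell\Big[\sqrt{\zeta G\nu/4N_a}\,\Big]-n\Big\}\ \ge0 .
\end{equation}
The maximum is attained. By the Schwarz inequality each logarithm is at most
$\ln[1+nA(p)]$, where $A=(\zeta/4N_a)\int d\rho\,Ga^2$. The function $\ln(1+A)$
is integrable, since the form factors cut off large momenta and the singularity
at the Fermi surface is only logarithmic. Dominated convergence then shows that
$\ell=o(n)$ at large $n$, and that $\ell$ is weakly continuous on bounded sets
of $\sqrt\nu\in L^2$. A maximizing sequence is therefore bounded and has a weak
limit which is a maximizer.

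By (ii) the maximizer is unique. It is nonzero for every $\sigma$ if $\mu>0$,
because the Cooper logarithm makes $\ell/n$ diverge at $n\to0$. At $\mu=0$ it is
nonzero for small $\sigma$, because the coupling then grows without limit. A
nonzero maximizer is positive for all $\rho$, owing to the infinite slope of
$\sqrt\nu$ at zero, and it satisfies the first three equations (\ref{eqs}).

By (i), $Q$ is a maximum of convex functions of $\sigma$ and is itself convex.
Uniqueness of the maximizer gives $Q'(\sigma)=-X(\sigma)$. Hence
$\sigma^2/2g+Q(\sigma)$ is strictly convex, decreases at small $\sigma$ and grows
at large $\sigma$. Its only stationary point is the last equation (\ref{eqs}).
Conversely, by (ii) any positive solution of Eqs.~(\ref{eqs}) is a maximizer in
Eq.~(\ref{Q}). We conclude that {\it the self-consistent solution exists and is
unique}, and that its pressure is
\begin{equation}
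\label{min}
P=P_{\rm free}+\min_\sigma\Big\{\frac{\sigma^2}{2g}+Q(\sigma)\Big\}
=\max_\nu P[\nu].
\end{equation}
To check the second equality, take any $\nu$ and $\sigma$ and insert
$m=\sqrt{\zeta G\nu/4N_a}$ into Eq.~(\ref{P}). This gives
$$
P[\nu]\le P_{\rm free}+4N_a\ell-n+\sigma X-\frac g2X^2
\le P_{\rm free}+Q(\sigma)+\frac{\sigma^2}{2g},
$$
and both steps become equalities on the solution.

The two standard approximations are the two sides of this inequality. Freezing
the liquid gives $P_\fr(\mu)=P[\nu_0]$. Freezing the coupling at
$\sigma=\sigma_0$ gives $P_G(\mu)=P_{\rm free}+Q(\sigma_0)+\sigma_0^2/2g$. In the
vacuum both coincide with $P_0$, whereas in the superconductor
$$
P_\fr(\mu)\le P_\cs(\mu)\le P_G(\mu)
$$
at every $\mu$. Let $P_H(\mu)$ be any prescribed continuous hadronic pressure
with $P_H(0)=P_0$. Let $\mu_\fr$, $\mu_c$ and $\mu_G$ be the smallest chemical
potentials at which the three superconducting pressures reach it. Then
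\begin{equation}
\label{bracket}
\mu_G\le\mu_c\le\mu_\fr .
\end{equation}
The right hand inequality is an instance of Le Chatelier's principle: a phase
can only gain by adjusting its background.

The gain can be bounded from below without solving anything. Under the
dilatation $\nu_s(\rho)=s^5\nu(s\rho)$, $m_s(\rho)=s^2m(s\rho)$, $\mu\to s\mu$
the loops and $X^2$ are multiplied by $s^4$. The argument of the logarithm in
Eq.~(\ref{P}) acquires the factor $s^{-b-1}s^5s^{-4}=s^{-b}$. Therefore
\begin{equation}
\label{scale}
{\cal P}[\nu_s,m_s;s\mu]=s^4\big\{{\cal P}[\nu,m;\mu]-b\,n\ln s\big\}.
\end{equation}
Differentiating at $s=1$ on a solution, we find in either phase
\begin{equation}
\label{trace}
\mu\,n_q=4P-b\,n,\qquad P_0=\frac b4\,n_0,
\end{equation}
where $n_q=dP/d\mu$ is the quark density. This is the trace anomaly, familiar
for the IL vacuum \cite{dp} and for nuclear matter \cite{cfg}. Using the dilated
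vacuum liquid as a trial distribution in Eq.~(\ref{min}), we also obtain
\begin{equation}
\label{trial}
P_\cs(\mu)\ge s^4\big\{P_\fr(\mu/s)-b\,n_0\ln s\big\}\qquad{\rm for\ all}\ s>0 .
\end{equation}
The derivative of the right hand side at $s=1$ is $-\theta$, where
$$
\theta=\mu\,n_\fr-4(P_\fr-P_0),\qquad n_\fr=dP_\fr/d\mu .
$$
The quantity $\theta$ is the value of $\varepsilon-3p$ in the frozen
superconductor, measured from the vacuum. {\it Unless it vanishes at $\mu_\fr$,
the back-reaction strictly lowers the critical chemical potential.}

An explicit estimate follows for a transition directly from the vacuum,
$P_H=P_0$. Suppose that the frozen superconductor is thermodynamically stable
above its onset, so that $P_\fr$ lies above its tangent there, and put
$\eta=\mu_\fr n_\fr(\mu_\fr)/(bn_0)>0$. For $\tau\ge0$, Eq.~(\ref{trial}) gives
$$
P_\cs\big(s\mu_\fr(1+\tau)\big)\ge P_0\,s^4\,(1+4\eta\tau-4\ln s).
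$$
We choose $s=e^{-u/4}$ with $u=\ln(1+\eta)$. The right hand side equals $P_0$ at
$4\tau=1-u/(e^u-1)\le u/2$. Hence $s(1+\tau)\le e^{-u/8}$, and
\begin{equation}
\label{shift}
\mu_c\le\mu_\fr\Big(1+\frac{\mu_\fr\,n_\fr}{b\,n_0}\Big)^{-1/8}.
\end{equation}
For illustration, the inputs $\mu_\fr=300$ MeV, $n_\fr=1~{\rm fm}^{-3}$ and
$N_c=3$ give a decrease of at least $1.8\%$.

\medskip
If the hadronic pressure is calculated from Eq.~(\ref{P}), that phase adjusts
its liquid too, and we have to know how much it gains. In QCD it gains nothing
below the baryon threshold, because the state there is still the vacuum (the
Silver Blaze property \cite{cohen}). In the model this is not evident, since
both $F_\pm$ and $D$ depend on $\mu$. We now show that these two dependences
cancel at leading order.

Expanding the integral in Eq.~(\ref{mode}), we have
$$
\Phi_\mu=\frac1{x^2}-\frac{\mu^2}{2}-\sum_{l\ge1}\frac{\mu^{l+2}}{l!\,(l+2)}
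\big\langle(i\,{\bf n}\cdot{\bf x}-t)^l\big\rangle ,
$$
where the average is over the unit 3-vector ${\bf n}$. The term of order $l$ is
a harmonic polynomial of degree $l$. The constant term is special, because
$\hat\partial\,\Pi^{-1}=-\rho^2\,\hat\partial(\Phi_0/\Pi)$, so that it reproduces
the vacuum zero mode:
\begin{equation}
\label{exp}
e^{-\mu t}\psi_\mu=\Big(1+\frac{\mu^2\rho^2}{2}\Big)\psi_0
+\sum_{l\ge1}\mu^{l+2}\psi^{(l)} .
\end{equation}
Each $\psi^{(l)}$ is linear in a traceless tensor of rank $l$. In momentum space
the factor $e^{-\mu t}$ is the shift $p_4\to p_4-i\mu$. After this shift the
Bessel arguments become $z_\pm^2=\frac{\rho^2}{4}[p^2+2\mu(\pm k-ip_4)]$, so the
series converges for $\mu<|p|/2$. Cauchy's estimate and Eq.~(\ref{small}) bound
the contribution of the sum in Eq.~(\ref{exp}) to the form factor by
$O(\mu^3\rho^2|p|^{-1}\ln|p|\rho)$ for $4\mu<|p|\ll1/\rho$. At larger momenta it
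is $O(\mu^3)$ and decays with the form factor.

We apply this to
$$
P_{\rm free}+4N_c\ell_\chi=4N_c\int_p
\big\{\ln[(p+i\mu)^2+M^2(p)]-\ln p^2\big\},
$$
where $p_4$ is integrated first. We take $\mu\to0$ at fixed $m$ and write
$\overline M=\int d\rho\,m$. Inside the ball $|p|<4\mu$ the first logarithm
equals $\ln\overline M^2+O(\mu^2\ln\mu)$, and so does its vacuum counterpart.
Their difference contributes $O(\mu^6\ln\mu)$.

Outside the ball the integrand is analytic in the strip
$-\mu\le{\rm Im}\,p_4\le0$, and we shift the contour by $-i\mu$. The vertical
segments at infinity cancel. On the segments at the surface of the ball the
constant $\ln\overline M^2$ cancels between the two ends, leaving
$O(\mu^6\ln\mu)$. On the shifted contour we use Eq.~(\ref{exp}). A term linear in
$\psi^{(l)}$ is an $O(4)$ spherical harmonic of order $l\ge1$, and it integrates
to zero. The quadratic and higher terms give $O(\mu^6)$, because
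$\int d^4p\,\ln^2|p|/p^2$ converges at small momenta. Altogether
$$
P_{\rm free}+4N_c\,\ell_\chi[m;\mu]=
4N_c\,\ell_\chi\big[m\,(1+\mu^2\rho^2/2)^2;0\big]+O(\mu^6\ln\mu).
$$
We absorb the factor into $m$. To this accuracy Eq.~(\ref{P}) becomes the vacuum
functional with the vacuum weight multiplied by
\begin{equation}
\label{cancel}
e^{-2\mu^2\rho^2}\Big(1+\frac{\mu^2\rho^2}{2}\Big)^4
=1-\frac{\mu^4\rho^4}{2}+O(\mu^6).
\end{equation}
{\it The growth of the four zero mode legs cancels the screening at order
$\mu^2$.} Perturbation theory around the vacuum solution now gives
\begin{equation}
\label{blaze}
P_\chi=P_0-\frac{\mu^4}{2}\int d\rho\,\nu_0\,\rho^4+O(\mu^6\ln\mu),\qquad
\nu-\nu_0=O(\mu^4),\qquad P_\chi-P_\chi^{\fr}=O(\mu^8),
\end{equation}
where $P_\chi^\fr$ is the pressure of this phase at $\nu=\nu_0$. The last
estimate holds because the gain is quadratic in $\nu-\nu_0$. The residual
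$\mu^4$ term is an artefact of the model. It is the same with and without the
back-reaction. Thus, through order $\mu^6$, the chirally broken phase below its
quark threshold acts as a prescribed $P_H$ in Eq.~(\ref{bracket}).

It is customary to omit the screening factor at small $\mu$ \cite{sch}.
Equation (\ref{cancel}) shows that this is inconsistent with using the zero
modes (\ref{mode}). The pressure would then contain the term $2\mu^2X_0$. It
corresponds to a spurious thermodynamic density $4\mu n_0\bar\rho^2$, about
$0.7~{\rm fm}^{-3}$ at $\mu=300$ MeV, and it deforms the liquid although no quark
states are occupied. In a frozen liquid the omission does not move the
transition, since the term is common to both phases.

The calculation also explains a numerical observation of the second paper in
Ref.~\cite{cd}, where the effective mass decreases with $\mu$ while the chiral
condensate hardly changes. According to the above, $m$ falls as
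$(1+\mu^2\rho^2/2)^{-2}$, and the form factors restore this factor inside the
loop.

\medskip
There is also a regime in which the chirally broken phase contains a Fermi sea
and both phases can still be solved. This is the dilute limit $g\to\infty$, in
which $n\bar\rho^4$ and $\bar\rho^2(\int d\rho\,m)^2$ are of order $1/g$. The
loops become quadratic forms. With
$$
K(\rho,\rho')=\int_p\frac{F^2(|p|\rho)F^2(|p|\rho')}{p^2},\qquad
\Delta=\int d\rho\,m,
$$
the chiral loop is $\langle m,Km\rangle$. In the superconductor the vicinity of
the Fermi surface adds
$$
\frac12\,\frac{4\pi\mu^2}{(2\pi)^4}\int dp_4\,dk\,
\ln\Big(1+\frac{\Delta^2}{p_4^2+(k-\mu)^2}\Big)\simeq\kappa\Delta^2,
\qquad\kappa=\frac{\mu^2{\cal L}}{4\pi^2},
$$
where ${\cal L}=\frac12\ln g$. The transition requires $\kappa\sim K$, that is
$\mu^2\bar\rho^2\sim1/{\cal L}$. All other $\mu$-dependence of the loops and of
$D$ is of relative order $\mu^2\bar\rho^2\ln\mu\bar\rho$. The formulae below
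therefore hold up to relative corrections $O(\ln{\cal L}/{\cal L})$.

For a quadratic loop the gap equation gives $4N_a\ell=n$, and the pressure of
each phase is $P_{\rm free}+\sigma^2/2g$. The chirally broken phase retains
$\sigma_0$ and $\nu_0$. Its pressure is $P_{\rm free}+P_0$ whether or not the
liquid is frozen, so Eq.~(\ref{bracket}) applies to the two phases of the model
itself. The inequality $\mu_c<\mu_\fr$ is strict, because at the crossing
$\theta=2\mu^2\,\partial(P_\fr-P_{\rm free})/\partial\mu^2=16\kappa\Delta^2>0$.

At the transition the superconductor must also have $\sigma=\sigma_0$. Put
$e=\sqrt{G_0}$, $v=m/e$ and ${\cal K}(\rho,\rho')=e(\rho)K(\rho,\rho')e(\rho')$.
The largest eigenvalue of ${\cal K}$ is $1$ by the vacuum gap equation. The
superconducting gap equation reads
$(N_c-1)v={\cal K}v+\kappa\,e\,\langle e,v\rangle$, whence for $N_c>2$
\begin{equation}
\label{dilute}
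\mu_c^2=\frac{4\pi^2}
{{\cal L}\,\big\langle e,(N_c-1-{\cal K})^{-1}e\big\rangle}.
\end{equation}
This expresses $\mu_c$ through vacuum quantities alone, with the full size
distribution and the full back-reaction included.

The magnitude of the effect is easiest to see when all PPs share one adjustable
size, as in Ref.~\cite{mz}. We concentrate $\nu$ in a bin of fixed relative width
and put $w=\rho^2/\rho_0^2$ and $y=\kappa/K(\rho_0,\rho_0)$. Since
$K\propto\rho^{-2}$, minimizing Eq.~(\ref{P}) over $m$ gives
$$
P-P_{\rm free}=n\Big\{\frac b2(1+\ln w)+\ln\big[\zeta(1+yw)\big]\Big\}
-\frac g2\,n^2\rho_0^4w^2 .
$$
The constant $b/2$ is fixed by the requirement that the vacuum, $\zeta=1$ and
$y=0$, has its maximum at $w=1$. The frozen liquid has $w=1$ and $n=n_0$, so its
transition occurs at $y_\fr=N_c-2$. In the responding liquid we maximize over $n$
and find
$$
\sqrt{\frac{P-P_{\rm free}}{P_0}}=\max_w\frac1w
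\Big\{1+\ln w+\frac2b\ln\big[\zeta(1+yw)\big]\Big\}.
$$
Equating this to unity and using $y\propto\mu^2$, we obtain
\begin{equation}
\label{yc}
\frac{\mu_c^2}{\mu_\fr^2}=\frac1{N_c-2}\,\min_{w>0}\,\frac1w
\Big\{(N_c-1)\exp\Big[\frac b2(w-1-\ln w)\Big]-1\Big\}.
\end{equation}
For $N_c=3$ the minimum lies at $w\simeq1.11$, and $\mu_c=0.975\,\mu_\fr$. At the
transition the PPs swell by $5\%$, and their density $n=n_0/w$ drops by $10\%$.

\medskip
We now return to an arbitrary packing fraction and turn to the onset density. It
is controlled by the bag constant $B=P_0-P_\cs(0)$. At $\mu=0$ the two loops
(\ref{loops}) coincide. The substitution $\nu\to2\nu/N_c$ turns the
superconducting functional (\ref{P}) into $2/N_c$ times the vacuum one, with $g$
replaced by $2g/N_c$ and $\Lambda^b$ by $\Lambda^b/(N_c-1)$. Since
$P_0\propto\Lambda^4$, we have the identity
\begin{equation}
\label{dual}
P_\cs(0;g)=\frac2{N_c}\,(N_c-1)^{-4/b}\,P_0\Big(\frac{2g}{N_c}\Big).
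\end{equation}
The exponent $4/b$ is the usual response of the IL to a change of fugacity
\cite{dp,cd}. Equation (\ref{min}) shows that $P_0(g)$ does not increase with
$g$. On the other hand $gP_0(g)=\min_\sigma\{\sigma^2/2+gQ\}$ does not decrease,
because $Q\ge0$. Together with Eq.~(\ref{trace}) this gives
\begin{equation}
\label{bag}
\frac{bn_0}{4}\Big[1-(N_c-1)^{-4/b}\Big]\le B\le
\frac{bn_0}{4}\Big[1-\frac2{N_c}(N_c-1)^{-4/b}\Big].
\end{equation}
For three colours $0.60\,n_0\le B\le1.21\,n_0$, whatever the size distribution
and the strength of the repulsion.

For $N_c=3$ the quarks of one colour remain free, and we write
$P_\cs=\mu^4/6\pi^2+P_{\rm pair}$ and $n_{\rm pair}=dP_{\rm pair}/d\mu$. Here one
physical assumption is needed, which we have not derived from the zero modes. We
assume that $n_{\rm pair}/\mu^{\alpha-1}$ does not decrease along the
superconducting branch up to the point considered. For $\alpha=1$ this is the
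thermodynamic stability of the paired quarks. For $\alpha=2$ it says in addition
that their sound velocity, $c_s^2=d\ln\mu/d\ln n_{\rm pair}$, does not exceed
that of light. Integrated conditions of this kind are used to constrain the
neutron star equation of state \cite{kk}. In our case they give
$$
\mu\,n_{\rm pair}\ge\alpha\,[P_{\rm pair}(\mu)-P_{\rm pair}(0)].
$$
Any physical hadronic pressure is at least $P_0$, so the superconductor can be
the ground state only if $P_\cs\ge P_0$. The square bracket is then at least
$B-\mu^4/6\pi^2$. Adding the density $2\mu^3/3\pi^2$ of the free quarks and
minimizing over $\mu$, we find
\begin{equation}
\label{dens}
n_q\ge\frac{\alpha B}{\mu}+\frac{(4-\alpha)\mu^3}{6\pi^2}
\ge\frac43\,(\alpha B)^{3/4}\Big(\frac{4-\alpha}{2\pi^2}\Big)^{1/4}.
\end{equation}
With the lower bound (\ref{bag}) this becomes
$$
n_q>0.56\,n_0^{3/4}\quad(\alpha=1),\qquad n_q>0.86\,n_0^{3/4}\quad(\alpha=2).
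$$
For $n_0=1~{\rm fm}^{-4}$ both values exceed the quark density of nuclear matter,
$0.48~{\rm fm}^{-3}$, the second one by a factor of about $1.8$. No large shift
of $\mu_c$ is needed to place the homogeneous superconductor above nuclear
density. The bound concerns the superconducting side of the transition. It does
not raise the low density on the hadronic side noted in Ref.~\cite{cd}.

\medskip
Let us comment on the opposite sign found in Ref.~\cite{mz}. We have not
recomputed the curves of that paper, but three differences can be identified.
First, the phases were ordered there by the saddle point value of the coupling.
By Eq.~(\ref{P}) the pressure is
$P_{\rm free}+\int d\rho\,\nu\ln(D/G)+(4N_a\ell-n)-gX^2/2$. Comparing couplings
is equivalent to comparing pressures only if both phases have the same liquid
and the bracket is neglected. Second, the enlarged onset density was read off at
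the crossing of the perturbed chiral curve with the unperturbed diquark curve.
Letting only the chirally broken phase adjust its liquid favours that phase.
Third, the screening factor was absent, which by Eq.~(\ref{cancel}) leaves a
spurious force of order $\mu^2$ acting on the liquid.

The limits of the present results should also be stated. The inequality
(\ref{bracket}) is exact within the functional (\ref{P}) for a prescribed
hadronic pressure. When that pressure comes from the same functional, we control
its response in the expansion at small $\mu$ and in the dilute limit. We have not
proved the sign for a chirally broken phase with a Fermi sea at a finite packing
fraction, where the weights in $\ell_\chi$ are complex. An absolute value of
$\mu_c$ at the physical packing fraction requires a numerical solution of
Eqs.~(\ref{eqs}), which we have not carried out. Coexisting condensates,
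instanton molecules, gluon exchange and neutrality conditions lie outside the
functional considered.

Finally, the same relations determine what happens to the gluon condensate, which
is proportional to $n$. Subtracting Eq.~(\ref{trace}) for the two phases at equal
pressure gives
$$
n_\cs-n_\chi=-\frac{\mu_c}{b}\,\big(n_{q,\cs}-n_{q,\chi}\big).
$$
The IL density must fall when the quark density jumps up. This agrees with the
weakening of the condensate seen in Ref.~\cite{mz}, and it fixes the size of the
effect. A jump of $1~{\rm fm}^{-3}$ at $\mu_c=300$ MeV removes
$0.16~{\rm fm}^{-4}$, and removing the whole liquid would require a jump of more
than $6~{\rm fm}^{-3}$. For jumps of a few times nuclear density, most of the
instanton liquid survives the onset of colour superconductivity.

\end{document}
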